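\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\swapnumbers
\newtheoremstyle{newplain}{5pt}{5pt}{\itshape}{}{\rmfamily\scshape}{. ---}{.5em}{}
\newtheoremstyle{newremark}{5pt}{5pt}{\rmfamily}{}{\rmfamily\scshape}{. ---}{.5em}{}
\theoremstyle{newplain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{newremark}
\newtheorem{Empty}[Theorem]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calJ}{\mathscr{J}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calP}{\mathscr{P}}
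\newcommand{\calU}{\mathscr{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\hel}{\mathbin{\llcorner}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\DeclareMathOperator{\rmcard}{card}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title[Localizable extensions of all Borel measures]{Localizable extensions of all Borel measures\\ that preserve Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that the null ideals of all Borel measures on all standard Borel spaces can be enlarged simultaneously, in such a way that the spaces $\bL_1$ are unchanged, Fubini's theorem remains valid for every disintegration of a $\sigma$-finite measure, and every measure becomes strictly localizable. The dual of $\bL_1$ is then a space of bounded functions on the original base space. In particular, Hausdorff measures have isometry invariant extensions that obey the area formula, the coarea formula, and the Radon-Nikod\'ym theorem. With the ordinary null sets, the last of these is undecidable already for length in the plane. For the extended measures, our gluing theorem also replaces the Continuum Hypothesis in the construction of limits in probability and of pointwise group actions. Finally, we show that the ordinary null sets suffice for the Radon-Nikod\'ym theorem for all Borel measures if $\cov(\calM)=\frc$, and do not if $\cov(\calM)<\non(\calM)$.
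\end{abstract}

\maketitle
\tableofcontents

\section{Foreword}

Let $\vphi$ be a Borel measure on a Polish space $X$. We do not assume that it is $\sigma$-finite; the example to keep in mind is the length $\calH^1$ in the plane. A continuous linear form on $\bL_1(X,\calB(X),\vphi)$ has a density on each Borel set of finite measure, and two such densities agree almost everywhere on their common domain. The Radon-Nikod\'ym problem is whether a single function on $X$ can serve as a density on all these sets at once. Three answers are known.
\begin{enumerate}
\item[(A)] Under the Continuum Hypothesis there always is such a function, measurable in the sense of Carath\'eodory. See Federer \cite[2.5.10]{GMT} and De Pauw \cite{DEP.19}.
\item[(B)] It is consistent with ZFC that, for some linear form on $\bL_1(\R^2,\calB(\R^2),\calH^1)$, there is no such function at all \cite{DEP.98,DEP.19}. Enlarging the $\sigma$-algebra is therefore of no help.
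\item[(C)] In ZFC, Bouafia and De Pauw \cite{BDP} obtain a density defined on a strictly localizable space $\hat X$ that lies over $X$ and is characterized by a universal property. For the integral geometric measure, the fiber over $x$ consists of approximate germs of submanifolds through $x$. This leads to a formula for members of the dual of $SBV$ in which the density depends on a point and on a germ \cite{BDP.SBV}.
\end{enumerate}
In \cite{BDP}, the obstruction (B) is the reason for adding points to the base space. That obstruction, however, concerns a fixed ideal of negligible sets. We show that it is enough to add negligible sets, and that this can be done for all measures at once, while keeping the formulas that relate one measure to another.

\begin{Theorem*}[ZFC]
With each Borel measure $\vphi$ on each standard Borel space $X$ one can associate a complete measure space $(X,\tilde\calA_\vphi,\tilde\vphi)$, with $\calB(X)\subset\tilde\calA_\vphi$, so that the following hold.
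\begin{enumerate}
\item[(1)] $\tilde\vphi$ agrees with $\vphi$ on the Borel sets of finite $\vphi$ measure, and on all Borel sets if $\vphi$ is semi-finite. The natural map $\bL_1(X,\calB(X),\vphi)\to\bL_1(X,\tilde\calA_\vphi,\tilde\vphi)$ is an isometric isomorphism, \ref{basic} and \ref{RN}.
\item[(2)] $(X,\tilde\calA_\vphi,\tilde\vphi)$ is strictly localizable. Thus the dual of $\bL_1(X,\calB(X),\vphi)$ is $\bL_\infty(X,\tilde\calA_\vphi,\tilde\vphi)$, \ref{RN}.
\item[(3)] If $\vphi=\int_Y\vphi_y\,d\psi(y)$, where $\vphi$ and $\psi$ are $\sigma$-finite, then each $\tilde\vphi$-measurable $g\geq0$ is $\tilde\vphi_y$-measurable for $\tilde\psi$-almost every $y$, and
\[
\int_X g\,d\tilde\vphi=\int_Y\left(\int_X g\,d\tilde\vphi_y\right)d\tilde\psi(y),
\]
\ref{fubini}. This includes product measures and images under Borel maps.
\item[(4)] A Borel isomorphism that carries $\vphi$ to $\psi$ carries $\tilde\vphi$ to $\tilde\psi$, \ref{basic}.
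\end{enumerate}
\end{Theorem*}

Extending a measure by enlarging its null ideal goes back to Szpilrajn \cite{SZP}, and the transfinite construction of invariant extensions to Kakutani and Oxtoby \cite{KO}. The difficulty here is to obtain (2) and (3) together, as two natural attempts show. One may declare negligible every union of fewer than $\frc$ null sets. This is compatible with Fubini's theorem and it allows one to repeat the proof of (A), but such a union can consistently be the whole space. Alternatively, one may take a maximal family of mutually singular diffuse measures and concentrate its members on pairwise disjoint Bernstein sets. This folklore device produces disjoint carriers in ZFC. But then area in the plane is carried by a set that is negligible on every line, so that (3) fails.

Disjoint carriers are also the issue in the statistical form of the problem. Pantsulaia \cite{PAN} studies when almost disjoint carriers can be made disjoint, in connection with Martin's Axiom. Recently, Klein and K\"ostenberger \cite{KK} restored the duality of $\bL_1$ and $\bL_\infty$ for non dominated models by enlarging the $\sigma$-algebra, on the assumption that disjoint carriers are given.

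Our solution consists in assigning a $\sigma$-ideal $\calJ_\mu$ to each finite Borel measure $\mu$, subject to three axioms, \ref{system}. The Borel members of $\calJ_\mu$ are the $\mu$-null Borel sets; the assignment respects absolute continuity; and a set that is negligible for a mixture of measures is negligible for almost all of them. We call this a \textbf{system of negligibles}. Any such system gives (3) and (4). Conclusion (2) comes from the following result, which is the core of the paper.

\begin{Theorem*}[ZFC]
There is a system of negligibles with the following property, \ref{glue}. Let $\la\mu_i\ra_{i\in I}$ be finite Borel measures on a standard Borel space, with $\rmcard I\leq\frc$, and let $N_{ij}\in\calJ_{\mu_i}\cap\calJ_{\mu_j}$ for $i,j\in I$. Then there are sets $N_i\in\calJ_{\mu_i}$ such that $N_{ij}\subset N_i\cup N_j$ for all $i,j\in I$.
\end{Theorem*}

In other words, continuum many objects that agree pairwise almost everywhere can be made to agree everywhere, by removing a negligible set from each. Under the Continuum Hypothesis the ordinary null sets have this property, and this is how (A) is proved.

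We now describe the construction. A set will be negligible for $\mu$ when it contains no typical point. We reach a typical point in finitely many steps, each of which writes a measure as a mixture $\int_0^1\kappa_t\,dt$ and replaces it with one of the $\kappa_t$. For instance, one passes from area to length on a line, and then to a Dirac mass on that line. Allowing all finite successions of steps is what gives Fubini's theorem. On the other hand, we allow very few values of $t$: one value $t(M)$ for each countable set $M$ of data. A theorem of Mycielski \cite{MYC} lets us choose it so that the part of $\kappa_{t(M)}$ that is singular to the mixture is also singular to every measure produced earlier, \ref{sampling}. Two successions of steps that end at the same point can then be compared backwards, one step at a time, \ref{confluence}. Perfect sets of mutually singular measures are a familiar tool in the study of kernels, see \cite{MPW}, and reading Fubini's theorem as a statement on iterated random choices is an idea found in van Lambalgen \cite{VL}.

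The extension has a cost. It depends on a well-ordering of the continuum and we claim no uniqueness for it, in contrast with the space $\hat X$ of (C). Moreover, by (B), one cannot prove that the extended measures are inner regular with respect to compact sets. It is thus natural to ask when the ordinary null sets are enough. This turns out to be related to Baire category. Let $\cov(\calM)$ be the least number of meager sets that cover $\R$, and $\non(\calM)$ the least cardinal of a non meager subset of $\R$.

\begin{Theorem*}
Let \textup{(L)} be the statement that every Borel measure on a standard Borel space has a localizable complete locally determined version, formed with the ordinary null sets. Then, \ref{baire},
\[
\cov(\calM)=\frc\quad\Longrightarrow\quad\textup{(L)}\quad\Longrightarrow\quad\non(\calM)\leq\cov(\calM).
\]
\end{Theorem*}

The last section contains applications, all in ZFC. The extended Hausdorff measures satisfy the area formula, the coarea formula, and the Radon-Nikod\'ym theorem. The bundle of germs of \cite{BDP} has a section that recovers each $C^1$ submanifold from almost any of its points. Members of the dual of $SBV(\R^m)$ are represented by vector fields on $\R^m$. We also prove, for the extended measures, three results whose ordinary versions were obtained under the Continuum Hypothesis: the isomorphism of Hausdorff measures of different dimensions (Elekes \cite{ELE}), the existence of one function that computes all limits in probability (\v{S}t\v{e}p\'an \cite{STE} and Mokobodzki \cite{MEY}), and the pointwise implementation of near-actions (T\"ornquist \cite{TOR}).

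\section{Mixtures of measures}

\begin{Empty}[Measures]
\label{notation}
We write $\Omega\defeq\{0,1\}^\N$ and $T\defeq[0,1]$, and $\lambda$ is the Lebesgue measure on $T$. The letters $X$ and $Y$ denote standard Borel spaces, i.e. measurable spaces isomorphic to Borel subsets of $\Omega$. We use their classical properties freely, see \cite[\S15 and \S17]{KEC}. In particular, each Borel probability measure is the image of $\lambda$ under a Borel map, and can be disintegrated along any Borel map.

A \textbf{Borel measure} on $X$ is any measure $\calB(X)\to[0,\infty]$, and $\bM(X)$ is the set of finite ones. The restriction of $\mu$ to $B$ is $\mu\hel B$, its image under $f$ is $f_\#\mu$, and $\ominus$ denotes symmetric difference. The greatest lower bound of $\mu,\nu\in\bM(X)$ is $\mu\wedge\nu$. It vanishes if and only if $\mu$ and $\nu$ are mutually singular. The Hahn decomposition of $\mu-\nu$ provides a Borel set $B$ such that
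\begin{equation}
\label{hahn}
\mu\wedge\nu=\mu\hel B+\nu\hel(X\setminus B).
\end{equation}
Consequently, $\rho\ll\mu$ and $\rho\ll\nu$ together imply $\rho\ll\mu\wedge\nu$.
\end{Empty}

\begin{Empty}[Kernels]
A \textbf{kernel} from $Y$ to $X$ is a family $\kappa=\la\kappa_y\ra_{y\in Y}$ of Borel probability measures on $X$ such that $y\mapsto\kappa_y(B)$ is Borel for each $B\in\calB(X)$. For $\nu\in\bM(Y)$ we put $\kappa\nu\defeq\int\kappa_y\,d\nu(y)$. Note that $\nu'\ll\nu$ implies $\kappa\nu'\ll\kappa\nu$. We let $\bK$ be the set of kernels from $T$ to $\Omega$; it has cardinal $\frc$. For $\kappa\in\bK$ we abbreviate $\bar\kappa\defeq\kappa\lambda$.
\end{Empty}

\begin{Empty}[Mycielski's theorem]
\label{mycielski}
We need the following result of \cite{MYC}. \textit{If $R\subset T\times T$ has full Lebesgue measure, then there is a nonempty perfect set $P\subset T$ such that $(s,t)\in R$ for all distinct $s,t\in P$.}
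\end{Empty}

\begin{Lemma}[Sampling Lemma]
\label{sampling}
Let $K\subset\bK$ be countable, let $E\subset T$ have full measure, and let $\bO\subset\bM(\Omega)$ satisfy $\rmcard\bO<\frc$. There exists $t\in E$ such that
\[
\kappa_t\wedge\rho\ll\bar\kappa\qquad\text{for all }\kappa\in K\text{ and }\rho\in\bO.
\]
\end{Lemma}

\begin{proof}
Let $Q_n(x)$ be the cylinder of length $n$ that contains $x\in\Omega$. For $\kappa\in K$, $t\in T$, and an integer $c\geq1$, put
\[
A^\kappa_{t,c}\defeq\Omega\cap\{x:\kappa_t(Q_n(x))\leq c\,\bar\kappa(Q_n(x))\text{ for all }n\},\qquad S^\kappa_t\defeq\Omega\setminus\bigcup_{c}A^\kappa_{t,c}.
\]
The complement of $A^\kappa_{t,c}$ is a disjoint union of cylinders $Q$ with $\bar\kappa(Q)<\kappa_t(Q)/c$, so its $\bar\kappa$ measure is at most $1/c$. Hence $\bar\kappa(S^\kappa_t)=0$. Writing an open set $U$ as a disjoint union of cylinders, we find $\kappa_t(U\cap A^\kappa_{t,c})\leq c\,\bar\kappa(U)$. By outer regularity,
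\begin{equation}
\label{acpart}
\kappa_t\hel(\Omega\setminus S^\kappa_t)\ll\bar\kappa.
\end{equation}
Let $\sigma^\kappa_t\defeq\kappa_t\hel S^\kappa_t$.

The set $\{(s,x):x\in S^\kappa_s\}$ is Borel, and so is the function $(s,t)\mapsto\kappa_t(S^\kappa_s)$. For each $s$, its integral with respect to $t$ is $\bar\kappa(S^\kappa_s)=0$. Therefore
\[
R\defeq(E\times E)\cap\{(s,t):\kappa_t(S^\kappa_s)=0\text{ for all }\kappa\in K\}
\]
has full measure. Let $P$ be given by \ref{mycielski}. Then $P\subset E$ and, for each $\kappa\in K$, the measures $\sigma^\kappa_t$, $t\in P$, are mutually singular.

Fix $\kappa\in K$ and $\rho\in\bO$. The measures $\sigma^\kappa_t\wedge\rho$, $t\in P$, are mutually singular and bounded by the finite measure $\rho$, so only countably many are nonzero. Since $\rmcard P=\frc$, there is $t\in P$ such that $\sigma^\kappa_t\wedge\rho=0$ for all $\kappa\in K$ and $\rho\in\bO$. For this $t$ we have $\kappa_t\wedge\rho\leq\kappa_t\hel(\Omega\setminus S^\kappa_t)$, and \eqref{acpart} completes the proof.
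\end{proof}

\section{Systems of negligibles}
\label{sec:systems}

\begin{Empty}[System of negligibles]
\label{system}
A \textbf{system of negligibles} assigns a $\sigma$-ideal $\calJ_\mu$ of $\calP(X)$ to each standard Borel space $X$ and each $\mu\in\bM(X)$, subject to the following conditions.
\begin{enumerate}
\item[(S1)] A Borel set $B$ belongs to $\calJ_\mu$ if and only if $\mu(B)=0$.
\item[(S2)] If $\mu'\ll\mu$, then $\calJ_\mu\subset\calJ_{\mu'}$.
\item[(S3)] If $\kappa$ is a kernel from $Y$ to $X$, $\nu\in\bM(Y)$, and $N\in\calJ_{\kappa\nu}$, then
\[
Y\cap\{y:N\notin\calJ_{\kappa_y}\}\in\calJ_\nu.
\]
\end{enumerate}
By (S1), $N\in\calJ_{\delta_x}$ if and only if $x\notin N$, and $X\in\calJ_\mu$ if and only if $\mu=0$. The subsets of Borel null sets form a system, which we call the \textbf{ordinary system}. In the rest of this section the system is arbitrary.
\end{Empty}

\begin{Lemma}
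\label{elem}
Let $\mu,\mu'\in\bM(X)$ and $N\subset X$.
\begin{enumerate}
\item[(A)] If $B$ is Borel and $N\in\calJ_{\mu\hel B}$, then $N\cap B\in\calJ_\mu$.
\item[(B)] If $N\in\calJ_{\mu\wedge\mu'}$, then $N$ is the union of a member of $\calJ_\mu$ and a member of $\calJ_{\mu'}$.
\item[(C)] If $f\colon Y\to X$ is Borel and $\nu\in\bM(Y)$, then $N\in\calJ_{f_\#\nu}$ if and only if $f^{-1}(N)\in\calJ_\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(A) By (S1) we may assume that $\mu(B)>0$. Let $\kappa_x=\delta_x$ for $x\in B$, and $\kappa_x=\mu(B)^{-1}\mu\hel B$ for $x\notin B$. Then $\kappa\mu\ll\mu\hel B$, so $N\in\calJ_{\kappa\mu}$. As $N\notin\calJ_{\kappa_x}$ for each $x\in N\cap B$, the conclusion follows from (S3).

(B) Take $B$ as in \eqref{hahn}. By (S2) and (A), $N\cap B\in\calJ_\mu$ and $N\setminus B\in\calJ_{\mu'}$.

(C) The direct implication is (S3) for $\kappa_y=\delta_{f(y)}$. For the converse we may assume $\nu\neq0$. Disintegration provides a kernel $\theta$ from $X$ to $Y$ with $\theta(f_\#\nu)=\nu$, such that $\theta_x(f^{-1}\{x\})=1$ for $x$ outside some $f_\#\nu$-null Borel set $Z$. If $x\in N\setminus Z$, then $f^{-1}(N)\notin\calJ_{\theta_x}$ by (S1). Hence $N\setminus Z\in\calJ_{f_\#\nu}$ by (S3).
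\end{proof}

\begin{Empty}[Extension of a Borel measure]
\label{extension}
For $\mu\in\bM(X)$ we define
\[
\tilde\calA_\mu\defeq\{B\ominus N:B\in\calB(X)\text{ and }N\in\calJ_\mu\},\qquad\tilde\mu(B\ominus N)\defeq\mu(B).
\]
By (S1), this is a well-defined complete measure whose null ideal is $\calJ_\mu$. A function with values in $[-\infty,\infty]$ is $\tilde\mu$-measurable if and only if it agrees with a Borel function outside a member of $\calJ_\mu$.

For an arbitrary Borel measure $\vphi$ we let $\calB^f_\vphi\defeq\calB(X)\cap\{F:\vphi(F)<\infty\}$ and $\vphi_F\defeq\vphi\hel F$, and we define
\[
\tilde\calA_\vphi\defeq\bigcap_{F\in\calB^f_\vphi}\tilde\calA_{\vphi_F},\qquad
\calJ_\vphi\defeq\bigcap_{F\in\calB^f_\vphi}\calJ_{\vphi_F},\qquad
\tilde\vphi(A)\defeq\sup_{F\in\calB^f_\vphi}\widetilde{\vphi_F}(A).
\]
By (S2), this agrees with the first definition when $\vphi$ is finite.
\end{Empty}

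\begin{Proposition}
\label{basic}
Let $\vphi$ be a Borel measure on $X$.
\begin{enumerate}
\item[(A)] $(X,\tilde\calA_\vphi,\tilde\vphi)$ is a complete measure space with null ideal $\calJ_\vphi$. For Borel $B$ one has $\tilde\vphi(B)=\sup\{\vphi(B\cap F):F\in\calB^f_\vphi\}$. This equals $\vphi(B)$ if $B\in\calB^f_\vphi$ or if $\vphi$ is semi-finite.
\item[(B)] If $\vphi$ is $\sigma$-finite and $\mu\in\bM(X)$ has the same Borel null sets, then $\calJ_\vphi=\calJ_\mu$ and $\tilde\calA_\vphi=\tilde\calA_\mu$.
\item[(C)] If $B$ is Borel, the extensions of $\vphi$ and of $\vphi\hel B$ have the same measurable subsets of $B$, and they agree on these.
\item[(D)] A Borel isomorphism $f\colon X\to Y$ is an isomorphism between the extensions of $\vphi$ and of $f_\#\vphi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(A) By (S2), the measures $\widetilde{\vphi_F}$ increase with $F$ on $\tilde\calA_\vphi$. The supremum of a directed family of measures is a measure, and the other assertions are immediate.

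(B) The inclusions $\calJ_\mu\subset\calJ_\vphi$ and $\tilde\calA_\mu\subset\tilde\calA_\vphi$ follow from (S2). Let $\la F_n\ra_n$ be a partition of $X$ into members of $\calB^f_\vphi$. If $A\ominus B_n\in\calJ_{\vphi_{F_n}}=\calJ_{\mu\hel F_n}$ for each $n$, with $B_n$ Borel, then $A\ominus\bigcup_n(B_n\cap F_n)\in\calJ_\mu$ by \ref{elem}(A). This gives both reverse inclusions.

(C) The finite measures used to extend $\vphi\hel B$ are the $\vphi_{F\cap B}$, $F\in\calB^f_\vphi$. By (S2) and \ref{elem}(A), the ideals $\calJ_{\vphi_F}$ and $\calJ_{\vphi_{F\cap B}}$ contain the same subsets of $B$.

(D) This follows from \ref{elem}(C).
\end{proof}

\begin{Proposition}[Fubini's theorem]
\label{fubini}
Let $\vphi$ and $\psi$ be $\sigma$-finite Borel measures on $X$ and $Y$, and let $\la\vphi_y\ra_{y\in Y}$ be Borel measures on $X$. Assume that, for each $B\in\calB(X)$, the function $y\mapsto\vphi_y(B)$ is measurable for the ordinary completion of $\psi$ and has integral $\vphi(B)$. If $g\colon X\to[0,\infty]$ is $\tilde\vphi$-measurable, then it is $\tilde\vphi_y$-measurable for $\tilde\psi$-almost every $y$, and
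\[
\int_X g\,d\tilde\vphi=\int_Y\left(\int_X g\,d\tilde\vphi_y\right)d\tilde\psi(y).
\]
\end{Proposition}

\begin{proof}
We may assume $X\neq\emptyset$. Choose a Borel function $h\colon X\to(0,\infty)$ such that $\mu\defeq h\vphi$ is finite. Then $\mu=\int h\vphi_y\,d\psi(y)$. After replacing $\vphi_y$ with $0$ on a $\psi$-null Borel set, each $h\vphi_y$ is finite and $y\mapsto(h\vphi_y)(B)$ is Borel for every $B$ in a countable algebra generating $\calB(X)$, hence for every Borel $B$. In particular, each $\vphi_y$ is $\sigma$-finite. Write $h\vphi_y=w(y)\kappa_y$, where $w\geq0$ is Borel and $\kappa$ is a kernel. The measure $\nu\defeq w\psi$ is finite and $\kappa\nu=\mu$.

By \ref{basic}(B), $g$ agrees with a Borel function $g_0$ outside some $N\in\calJ_\mu$. The set $Y'\defeq Y\cap\{y:N\notin\calJ_{\vphi_y}\}$ is contained in $\{w>0\}$, and it belongs to $\calJ_\nu$ by (S3) and \ref{basic}(B). Since $\nu$ has the same null sets as $\psi\hel\{w>0\}$, we get $Y'\in\calJ_\psi$ from \ref{basic}(B) and (C). For $y\notin Y'$, the function $g$ is $\tilde\vphi_y$-measurable and its integral is $\int g_0\,d\vphi_y$. The formula thus reduces to the one for $g_0$.
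\end{proof}

\section{Construction of a system of negligibles}
\label{sec:construction}

\begin{Empty}[Clubs]
\label{clubs}
Let $H$ be the disjoint union of $\bK$, $\calB(\Omega)$, and $\R$. The real numbers will only serve as labels. Let $\bS$ be the set of countable subsets of $H$. Both $H$ and $\bS$ have cardinal $\frc$.

A \textbf{rule} is a map $\Phi$ that sends each finite sequence in $H$, including the empty one, to a member of $\bS$. A \textbf{club} is a set of the form
\[
\bS\cap\{M:\Phi(a)\subset M\text{ for each finite sequence }a\text{ in }M\},
\]
where $\Phi$ is a rule. For example, the sets $M$ that contain a given element of $H$ form a club, and so do those that are closed under a given map $\bK\to\bK$. We use three standard facts, compare \cite[Chapter 8]{JECH}.
\begin{enumerate}
\item[(C1)] If $C$ is a club, each countable subset of $H$ is contained in a member of $C$.
\item[(C2)] A countable intersection of clubs is a club.
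\item[(C3)] Suppose that a club $C_{h,h'}$ is given for some pairs $(h,h')\in H\times H$. There is a club $C$ such that $M\in C_{h,h'}$ whenever $M\in C$, $h,h'\in M$, and $C_{h,h'}$ is defined.
\end{enumerate}
For (C1), close the set under the rule in countably many steps. For (C2), take the union of the rules. For (C3), let $\Phi(h,h',a)=\Phi_{h,h'}(a)$, where $\Phi_{h,h'}$ is a rule for $C_{h,h'}$, and let $\Phi$ be empty on all other sequences.
\end{Empty}

\begin{Empty}[Sample points]
\label{sample}
Fix a well-ordering $\prec$ of $\bS$ in which each element has fewer than $\frc$ predecessors. By recursion along $\prec$ we choose points $t(M)\in T$, $M\in\bS$, with the following properties.
\begin{enumerate}
\item[(R1)] If a kernel $\kappa$ and a Borel set $B$ belong to $M$ and $\bar\kappa(B)=0$, then $\kappa_{t(M)}(B)=0$.
\item[(R2)] If $M'\prec M$, $\kappa\in M\cap\bK$, and $\kappa'\in M'\cap\bK$, then $\kappa_{t(M)}\wedge\kappa'_{t(M')}\ll\bar\kappa$.
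\end{enumerate}
Indeed, since $M$ is countable, the values of $t(M)$ that satisfy (R1) form a set $E$ of full measure. The set $\bO$ of all measures $\kappa'_{t(M')}$ that occur in (R2) has cardinal less than $\frc$. The Sampling Lemma \ref{sampling}, with $K=M\cap\bK$, provides $t(M)$. These points are fixed from now on.
\end{Empty}

\begin{Empty}[Descents]
\label{descent}
A \textbf{descent} consists of measures $\mu_0,\ldots,\mu_n\in\bM(\Omega)$, $n\geq0$, together with sets $M_k\in\bS$ and kernels $\kappa^k\in M_k$ such that
\[
\overline{\kappa^k}\ll\mu_{k-1}\qquad\text{and}\qquad\mu_k=\kappa^k_{t(M_k)}\qquad\text{for }k=1,\ldots,n.
\]
The sets $M_k$ are its \textbf{stages}. No relation is required between them. If all stages belong to a club $C$, we say that $\mu_n$ is a \textbf{$C$-descendant} of $\mu_0$. For $\mu\in\bM(\Omega)$ we define
\begin{align*}
G(\mu,C)&\defeq\Omega\cap\{x:\delta_x\text{ is a $C$-descendant of }\mu\},\\
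\calJ_\mu&\defeq\calP(\Omega)\cap\{N:N\cap G(\mu,C)=\emptyset\text{ for some club }C\}.
\end{align*}
A club as in the second line is said to \textbf{witness} that $N\in\calJ_\mu$. Any smaller club is again a witness, so $\calJ_\mu$ is a $\sigma$-ideal by (C2). Since descents can be concatenated, we have the following.
\begin{enumerate}
\item[($\bigstar$)] If $C$ witnesses that $N\in\calJ_\mu$ and $\mu'$ is a $C$-descendant of $\mu$, then $C$ witnesses that $N\in\calJ_{\mu'}$.
\end{enumerate}
\end{Empty}

\begin{Proposition}
\label{issystem}
The ideals defined in \ref{descent} satisfy \textup{(S1)}, \textup{(S2)}, and \textup{(S3)} for $X=Y=\Omega$.
\end{Proposition}

\begin{proof}
(S1) Suppose that $\mu(B)=0$ and let $C\defeq\bS\cap\{M:B\in M\}$. By (R1) and induction, each $C$-descendant of $\mu$ vanishes on $B$. Thus $B\cap G(\mu,C)=\emptyset$.

Suppose that $\mu(B)>0$ and let $C$ be any club. Choose a Borel map $f\colon T\to B$ with $f_\#\lambda=\mu(B)^{-1}\mu\hel B$, and let $\kappa_t\defeq\delta_{f(t)}$. Then $\bar\kappa\ll\mu$. By (C1) some $M\in C$ contains $\kappa$, and $f(t(M))\in B\cap G(\mu,C)$.

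(S2) Let $\mu'\ll\mu$. It suffices to show that $G(\mu',C)\subset G(\mu,C)$. In a descent from $\mu'$ to $\delta_x$ with at least one step, we may replace the initial measure with $\mu$. If there is no step, then $\delta_x=\mu'\ll\mu$, and we use one step with the constant kernel $\delta_x$ and a stage provided by (C1).

(S3) Let $\theta$ be a kernel from $\Omega$ to $\Omega$, let $\nu\in\bM(\Omega)$, and let $C$ witness that $N\in\calJ_{\theta\nu}$. For $\kappa\in\bK$, let $\theta\circ\kappa\in\bK$ be the kernel $t\mapsto\theta\kappa_t$. Let $C'$ be the club of those $M\in C$ that are closed under $\kappa\mapsto\theta\circ\kappa$. Suppose that $M\in C'$ and $\kappa\in M$ define a step from $\rho$ to $\rho'$. Then
\[
\overline{\theta\circ\kappa}=\theta\bar\kappa\ll\theta\rho\qquad\text{and}\qquad(\theta\circ\kappa)_{t(M)}=\theta\rho',
\]
so $M$ and $\theta\circ\kappa$ define a step from $\theta\rho$ to $\theta\rho'$. Therefore, if $y\in G(\nu,C')$, then $\theta_y=\theta\delta_y$ is a $C$-descendant of $\theta\nu$, and $N\in\calJ_{\theta_y}$ by ($\bigstar$). This means that $C'$ witnesses the conclusion of (S3).
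\end{proof}

\begin{Empty}[Arbitrary standard Borel spaces]
\label{transfer}
For $\mu\in\bM(X)$ and $N\subset X$, we declare that $N\in\calJ_\mu$ if $e(N)\in\calJ_{e_\#\mu}$, where $e\colon X\to\Omega$ is a Borel injection. This does not depend on $e$. Indeed, if $e'$ is another one, there is a Borel map $f\colon\Omega\to\Omega$ with $f\circ e=e'$. If $e'(N)\in\calJ_{e'_\#\mu}$, then (S3) for the kernel $\delta_{f(y)}$ gives $e(N)\subset f^{-1}(e'(N))\in\calJ_{e_\#\mu}$.

We may thus regard $X$ and $Y$ as Borel subsets of $\Omega$. A kernel from $Y$ to $X$ extends to $\Omega$ by a constant, so \ref{issystem} shows that we have defined a system of negligibles. Except in Section \ref{sec:ordinary}, the symbols $\calJ_\vphi$, $\tilde\calA_\vphi$, and $\tilde\vphi$ refer to this system from now on.
\end{Empty}

\section{Gluing}

\begin{Lemma}[Confluence Lemma]
\label{confluence}
For each $N\subset\Omega$ there is a club $C_N$ with the following property. Let $\mu_0,\ldots,\mu_n$ and $\nu_0,\ldots,\nu_m$ be two descents, and assume that
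\begin{enumerate}
\item[(1)] each set that is a stage of both descents belongs to $C_N$;
\item[(2)] $N\in\calJ_{\mu_k\wedge\nu_l}$ whenever $k=0$ or $l=0$.
\end{enumerate}
Then $N\in\calJ_{\mu_n\wedge\nu_m}$.
\end{Lemma}

\begin{proof}
Consider a pair $\kappa,\kappa'\in\bK$ such that $N\in\calJ_{\bar\kappa\wedge\bar\kappa'}$. By \ref{elem}(B) we can write $N=N'\cup N''$ with $N'\in\calJ_{\bar\kappa}$ and $N''\in\calJ_{\bar\kappa'}$. Choose a club $C_{\kappa,\kappa'}$ that witnesses both facts. If $M\in C_{\kappa,\kappa'}$ contains $\kappa$ and $\kappa'$, then $\kappa_{t(M)}$ is a $C_{\kappa,\kappa'}$-descendant of $\bar\kappa$, and $\kappa'_{t(M)}$ is one of $\bar\kappa'$. By ($\bigstar$) and (S2), both $N'$ and $N''$ are then negligible for $\kappa_{t(M)}\wedge\kappa'_{t(M)}$.

Let $C_N$ be obtained from the clubs $C_{\kappa,\kappa'}$ by (C3). We have shown that, for $M\in C_N$ and kernels $\kappa,\kappa'\in M$,
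\begin{equation}
\label{samestage}
N\in\calJ_{\bar\kappa\wedge\bar\kappa'}\quad\Longrightarrow\quad N\in\calJ_{\kappa_{t(M)}\wedge\kappa'_{t(M)}}.
\end{equation}

We now prove that $N\in\calJ_{\mu_k\wedge\nu_l}$ by induction on $k+l$. In view of (2) we may assume $k,l\geq1$. Write $\mu_k=\kappa_{t(M)}$ and $\nu_l=\kappa'_{t(M')}$, where $M$ and $M'$ are the corresponding stages, $\kappa\in M$, $\kappa'\in M'$, $\bar\kappa\ll\mu_{k-1}$, and $\bar\kappa'\ll\nu_{l-1}$.

If $M'\prec M$, then (R2) gives $\mu_k\wedge\nu_l\ll\bar\kappa\ll\mu_{k-1}$. Hence $\mu_k\wedge\nu_l\ll\mu_{k-1}\wedge\nu_l$, and we conclude by the induction hypothesis and (S2). The case $M\prec M'$ is symmetric.

If $M=M'$, then $M\in C_N$ by (1). As $\bar\kappa\wedge\bar\kappa'\ll\mu_{k-1}\wedge\nu_{l-1}$, the induction hypothesis and (S2) give $N\in\calJ_{\bar\kappa\wedge\bar\kappa'}$, and \eqref{samestage} applies.
\end{proof}

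\begin{Theorem}
\label{glue}
Let $\la\mu_i\ra_{i\in I}$ be $\sigma$-finite Borel measures on $X$, with $\rmcard I\leq\frc$, and let $N_{ij}\in\calJ_{\mu_i}\cap\calJ_{\mu_j}$ for $i,j\in I$. There are sets $N_i\in\calJ_{\mu_i}$ such that $N_{ij}\subset N_i\cup N_j$ for all $i,j\in I$.
\end{Theorem}

\begin{proof}
By \ref{basic}(B) and \ref{transfer}, we may assume that the measures are finite and that $X=\Omega$. We may also assume that $I\subset\R\subset H$. By (C3) there is a club $C$ such that $M\in C_{N_{ij}}$ whenever $M\in C$ and $i,j\in M\cap I$. Put
\[
C_i\defeq C\cap\{M:i\in M\}\qquad\text{and}\qquad N_i\defeq\Omega\setminus G(\mu_i,C_i)\in\calJ_{\mu_i}.
\]
Let $x\notin N_i\cup N_j$. There are a descent from $\mu_i$ to $\delta_x$ with stages in $C_i$, and a descent from $\mu_j$ to $\delta_x$ with stages in $C_j$. A stage of both contains $i$ and $j$, so it belongs to $C_{N_{ij}}$. Hypothesis (2) of the Confluence Lemma holds for $N_{ij}$ by (S2), because each measure that occurs in it is bounded by $\mu_i$ or by $\mu_j$. We conclude that $N_{ij}\in\calJ_{\delta_x}$, that is, $x\notin N_{ij}$.
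\end{proof}

\begin{Corollary}
\label{gluefunctions}
Let $\la\mu_i\ra_{i\in I}$ be as in \ref{glue}, let $V$ be a nonempty set, and let $f_i\colon E_i\to V$ be maps defined on sets $E_i\subset X$. Assume that
\[
E_i\cap E_j\cap\{f_i\neq f_j\}\in\calJ_{\mu_i}\qquad\text{for all }i,j\in I.
\]
There is $f\colon X\to V$ such that $E_i\cap\{f\neq f_i\}\in\calJ_{\mu_i}$ for all $i\in I$. One can require $f(x)$ to be one of the $f_i(x)$ whenever $x\in\bigcup_iE_i$.
\end{Corollary}

\begin{proof}
The displayed sets are symmetric in $i$ and $j$, so \ref{glue} applies to them. The restrictions of the maps $f_i$ to the sets $E_i\setminus N_i$ agree wherever two of them are defined. Extend their union to $X$.
\end{proof}

The gluing just obtained need not be measurable for measures outside the given family. The next result repairs this when the family is large enough. It is used only in \ref{limits}. We call a function \textbf{universally $\calJ$-measurable} if it is $\tilde\mu$-measurable for every $\mu\in\bM(X)$.

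\begin{Theorem}
\label{universal}
Let $\bQ\subset\bM(X)$. Assume that each $\mu\in\bM(X)$ that is singular to all members of $\bQ$ is carried by a Borel set that is null for all members of $\bQ$. Let $f\colon X\to\R$ be $\tilde\nu$-measurable for each $\nu\in\bQ$. There is a universally $\calJ$-measurable function $g$ such that $\{g\neq f\}\in\calJ_\nu$ for each $\nu\in\bQ$.
\end{Theorem}

\begin{proof}
We may assume $X=\Omega$, extending $f$ by $0$. For $\nu\in\bQ$, choose a Borel function $f_\nu$ and a club $C_\nu$ such that $f=f_\nu$ on $G(\nu,C_\nu)$. Let $W\defeq\bigcup_{\nu\in\bQ}G(\nu,C_\nu)$, and let $g=f$ on $W$ and $g=0$ elsewhere. Then $C_\nu$ witnesses that $\{g\neq f\}$ and $\{g\neq f_\nu\}$ belong to $\calJ_\nu$. Let $\bD$ be the set of all measures that are a $C_\nu$-descendant of some $\nu\in\bQ$. It contains $\bQ$. By ($\bigstar$), $g$ is $\tilde\rho$-measurable for each $\rho\in\bD$.

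Let $\mu\in\bM(\Omega)$. Take a maximal disjointed family of Borel sets $B_n$ of positive $\mu$ measure such that each $\mu\hel B_n$ is absolutely continuous with respect to a member of $\bD$. This family is countable. By maximality and the Lebesgue decomposition, $\mu'\defeq\mu\hel(\Omega\setminus\bigcup_nB_n)$ is singular to all members of $\bD$. By (S2) and \ref{elem}(A), $g$ is $\tilde\mu$-measurable on each $B_n$. It now suffices to prove that $W\in\calJ_{\mu'}$.

Let $A$ be a Borel set that carries $\mu'$ and is null for all members of $\bQ$. Let $C_\Omega$ be the club of \ref{confluence} for $N=\Omega$, and put $C'\defeq C_\Omega\cap\{M:\Omega\setminus A\in M\}$. Suppose that $x\in G(\mu',C')\cap G(\nu,C_\nu)$ for some $\nu\in\bQ$, and consider the two corresponding descents. By (R1), all terms of the first are carried by $A$, hence are singular to $\nu$. All terms of the second belong to $\bD$, hence are singular to $\mu'$. The Confluence Lemma gives $\Omega\in\calJ_{\delta_x}$, which is false. Thus $W\cap G(\mu',C')=\emptyset$.
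\end{proof}

\section{The Radon-Nikod\'ym theorem on the base space}

Recall \cite[211E]{FRE} that a measure space is \textbf{strictly localizable} if it has a partition into measurable sets $G$ of finite measure, such that a set $A$ is measurable as soon as all the $A\cap G$ are, and its measure is then the sum of theirs. For such a space, the canonical map $\bL_\infty\to\bL_1^*$ is an isometric isomorphism \cite[211L and 243G]{FRE}.

\begin{Theorem}
\label{RN}
Let $\vphi$ be any Borel measure on $X$. The following hold.
\begin{enumerate}
\item[(A)] $(X,\tilde\calA_\vphi,\tilde\vphi)$ is strictly localizable.
\item[(B)] The natural map $\bL_1(X,\calB(X),\vphi)\to\bL_1(X,\tilde\calA_\vphi,\tilde\vphi)$ is an isometric isomorphism.
\item[(C)] The pairing $\int fg\,d\tilde\vphi$ identifies $\bL_\infty(X,\tilde\calA_\vphi,\tilde\vphi)$ isometrically with the dual of $\bL_1(X,\calB(X),\vphi)$.
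\end{enumerate}
\end{Theorem}

\begin{proof}
(A) Let $\la Z_i\ra_{i\in I}$ be a maximal family of Borel sets of finite positive measure whose pairwise intersections are null. Then $\rmcard I\leq\frc$. For $F\in\calB^f_\vphi$, the set $I_F\defeq I\cap\{i:\vphi(F\cap Z_i)>0\}$ is countable, and by maximality $\vphi(F\setminus\bigcup_{i\in I_F}Z_i)=0$.

Apply Theorem \ref{glue} with $\mu_i=\vphi\hel Z_i$, with $N_{ij}=Z_i\cap Z_j$ for $i\neq j$, and with $N_{ii}=\emptyset$. The sets $G_i\defeq Z_i\setminus N_i$ are pairwise disjoint. The rest of the proof is valid for any system of negligibles.

By \ref{basic}(C), $Z_i\setminus G_i\in\calJ_\vphi$. Thus $G_i\in\tilde\calA_\vphi$, $\tilde\vphi(G_i)=\vphi(Z_i)$, and
\begin{equation}
\label{cover}
X\setminus\bigcup_{i\in I_F}G_i\in\calJ_{\vphi_F}\qquad\text{for each }F\in\calB^f_\vphi.
\end{equation}
In particular, $G_*\defeq X\setminus\bigcup_{i\in I}G_i$ belongs to $\calJ_\vphi$. Let $A\subset X$ satisfy $A\cap G_i\in\tilde\calA_\vphi$ for all $i\in I$. By \eqref{cover}, for each $F\in\calB^f_\vphi$ we have $A\in\tilde\calA_{\vphi_F}$ and $\widetilde{\vphi_F}(A)\leq\sum_{i\in I_F}\tilde\vphi(A\cap G_i)$. Hence $A\in\tilde\calA_\vphi$ and
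\begin{equation}
\label{sum}
\tilde\vphi(A)=\sum_{i\in I}\tilde\vphi(A\cap G_i),
\end{equation}
the inequality $\geq$ being a consequence of disjointness. The sets $G_i$ and $G_*$ form the required partition.

(B) The map is an isometry by \ref{basic}(A). Let $A\in\tilde\calA_\vphi$ have finite measure. By \eqref{sum}, $A$ agrees up to a negligible set with the union of countably many $A\cap G_i$. Each of these agrees up to a negligible set with a Borel subset of $Z_i$, by \ref{basic}(C). Hence $A$ agrees up to a negligible set with a member of $\calB^f_\vphi$. The range of the map is therefore dense, and it is closed.

(C) This follows from (A) and (B).
\end{proof}

Together with \ref{basic} and \ref{fubini}, this proves the first theorem of the Foreword. The next statement has the same hypotheses on $\psi$ as the directional Radon-Nikod\'ym theorem of \cite[Section 9]{BDP}, but its density depends only on the point.

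\begin{Corollary}
Let $\vphi$ and $\psi$ be Borel measures on $X$, with $\psi$ semi-finite. Assume that
\begin{enumerate}
\item[(1)] $\psi$ vanishes on each $\vphi$-null Borel set;
\item[(2)] each Borel set of positive $\psi$ measure contains some $F\in\calB^f_\vphi$ with $\psi(F)>0$.
\end{enumerate}
There is a $\tilde\vphi$-measurable function $g\colon X\to[0,\infty)$, unique $\tilde\vphi$-almost everywhere, such that $\psi(B)=\int_Bg\,d\tilde\vphi$ for each $B\in\calB(X)$.
\end{Corollary}

\begin{proof}
We keep the notation of the preceding proof. By (1), a disjointed family of Borel subsets of $Z_i$ of positive $\psi$ measure is countable. As $\psi$ is semi-finite, $\psi\hel Z_i$ is $\sigma$-finite, and it has an essentially unique density $g_i$ with respect to $\vphi\hel Z_i$. In view of \eqref{sum}, this gives uniqueness. Let $g=g_i$ on $G_i$ and $g=0$ on $G_*$. Then
\[
\int_Bg\,d\tilde\vphi=\sum_{i\in I}\psi(B\cap Z_i)\leq\psi(B).
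\]
Suppose that the sum is finite, and remove from $B$ the countably many $Z_i$ that contribute to it. The remainder $B'$ satisfies $\psi(B'\cap Z_i)=0$ for all $i$. Each $F\in\calB^f_\vphi$ is almost covered by countably many $Z_i$, so $\psi(B'\cap F)=0$ by (1). By (2), $\psi(B')=0$, and equality holds.
\end{proof}

\section{The ordinary negligibles}
\label{sec:ordinary}

In this section only, we apply \ref{extension} to the ordinary system. The resulting measure space is the complete locally determined version of $\vphi$ \cite[213E]{FRE}. It is \textbf{localizable} if each family of measurable sets has an essential supremum, i.e. a least upper bound modulo negligible sets. We let (L) be the statement that this holds for every Borel measure on every standard Borel space.

\begin{Empty}[Bartoszy\'nski's theorem]
\label{bart}
Let $J$ be a countably infinite set. Say that $f,h\in\N^J$ \textbf{match} if they agree at infinitely many points. The following is proved in \cite{BAR}, see also \cite[Theorem 1.2]{BS}.
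\begin{enumerate}
\item[(A)] There is $F\subset\N^J$ of cardinal $\cov(\calM)$ such that no function matches all members of $F$.
\item[(B)] If each member of $\N^J$ matches some member of $F'\subset\N^J$, then $\rmcard F'\geq\non(\calM)$.
\end{enumerate}
\end{Empty}

The first implication below uses Miller's observation that fewer than $\cov(\calM)$ compact null sets have a null union. The second is a two-sided form of the argument by which Bartoszy\'nski and Shelah showed that this bound is sharp, see \cite[Theorems 1.1 and 3.1]{BS}.

\begin{Theorem}
\label{baire}
The following hold.
\begin{enumerate}
\item[(A)] If $\cov(\calM)=\frc$, then \textup{(L)} holds.
\item[(B)] If \textup{(L)} holds, then $\non(\calM)\leq\cov(\calM)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(A) Let $\mu\in\bM(\Omega)$, and let $\calU_n$ be the countable discrete space of clopen sets of $\mu$ measure less than $2^{-n}$. If $K$ is a compact $\mu$-null set, the sequences $\la U_n\ra_n$ such that $K\subset U_n$ for infinitely many $n$ form a dense $G_\delta$ subset of $\prod_n\calU_n$. Hence any family of fewer than $\cov(\calM)$ compact $\mu$-null sets is covered by a single null set $\limsup_nU_n$.

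Let $\vphi$ be a Borel measure on a Borel set $X\subset\Omega$. By inner regularity of finite Borel measures, the maximal family in the proof of \ref{RN} can be taken to consist of compact sets. Index it by an ordinal that is at most $\frc$. By the preceding paragraph, $G_\alpha\defeq Z_\alpha\setminus\bigcup_{\xi<\alpha}Z_\xi$ has full measure in $Z_\alpha$. These sets are disjoint, and the proof of \ref{RN}(A) gives strict localizability.

(B) \textbf{Step 1: a covering by two null sets.} Let $W$ be the space of pairs $(a,b)$ with $a,b\in\{0,1\}^{\N\times\N}$, and let $\beta$ be its coin tossing measure. On $X\defeq W\times\Omega$ consider the Borel measure
\[
\vphi(B)\defeq\int_W\rmcard\{x:(w,x)\in B\}\,d\beta(w).
\]
The integrand takes values in $\N\cup\{\infty\}$, and it is measurable because its superlevel sets are analytic. For $u,v\in\N^\N$, let $K_u$ be the graph of $(a,b)\mapsto\la a_{n,u(n)}\ra_n$, and let $L_v$ be the graph of $(a,b)\mapsto\la b_{n,v(n)}\ra_n$. On each of these graphs $\vphi$ is a copy of $\beta$. The intersection $K_u\cap L_v$ lies over the $\beta$-null set
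\[
E_{u,v}\defeq W\cap\{(a,b):a_{n,u(n)}=b_{n,v(n)}\text{ for all }n\}.
\]
Let $S$ be an essential supremum of the sets $K_u$. Each $K_u\setminus S$ is negligible. So is each $L_v\cap S$, because $S\setminus L_v$ is also an essential upper bound. Their projections $N_u$ and $N'_v$ on $W$ are $\beta$-null, and $E_{u,v}\subset N_u\cup N'_v$. For $k\in\N$, choose open sets $U_{u,k}\supset N_u$ and $V_{v,k}\supset N'_v$ of measure at most $2^{-k-3}$.

\textbf{Step 2: one of two sequences predicts the other.} For $\sigma,\tau\in\N^n$, let $E_{\sigma,\tau}$ be the clopen set defined by the equations $a_{i,\sigma(i)}=b_{i,\tau(i)}$, $i<n$, and let $\beta_{\sigma,\tau}\defeq2^n\beta\hel E_{\sigma,\tau}$. This is a probability measure. Write $u|n$ for the first $n$ terms of $u$, and $\tau j$ for $\tau$ followed by $j$. Then
\[
\beta_{u|(n+1),\tau j}=(1+\chi_j)\,\beta_{u|n,\tau},\qquad\text{where }\chi_j\defeq(-1)^{a_{n,u(n)}+b_{n,j}}.
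\]
The functions $\chi_j$, $j\in\N$, are orthonormal in $\bL_2(\beta_{u|n,\tau})$. By Bessel's inequality, the set
\[
\Phi_u(\tau)\defeq\N\cap\left\{j:\beta_{u|(n+1),\tau j}(U_{u,k})>\beta_{u|n,\tau}(U_{u,k})+2^{-n-3}\text{ for some }k\leq n\right\}
\]
has at most $r(n)\defeq(n+1)4^{n+3}$ elements. Define $\Psi_v(\sigma)$ symmetrically, using the sets $V_{v,k}$. We claim that, for all $u,v$,
\begin{equation}
\label{predict}
v(n)\in\Phi_u(v|n)\quad\text{or}\quad u(n)\in\Psi_v(u|n)\qquad\text{for infinitely many }n.
\end{equation}
Suppose that both conditions fail for all $n\geq k$. We have $\beta_{u|k,v|k}(U_{u,k})\leq1/8$, and the later increments add up to at most $1/4$. Thus $\beta_{u|n,v|n}(U_{u,k})\leq3/8$ for all $n\geq k$, and the same holds for $V_{v,k}$. But, by compactness, $E_{u|n,v|n}\subset U_{u,k}\cup V_{v,k}$ for large $n$. This contradiction proves \eqref{predict}.

\textbf{Step 3: conclusion.} Let $J\defeq\{(\tau,i):n\in\N,\ \tau\in\N^n,\ i<r(n)\}$. For each $n$, fix a bijective coding of $\N^{r(n)}$ by integers. For $f\in\N^J$, define $u_f\in\N^\N$ recursively by letting $u_f(n)$ be the code of $\la f(u_f|n,i)\ra_{i<r(n)}$. Let $h_f(\tau,i)$ be the $i$-th entry of the tuple coded by the $i$-th element of $\Phi_{u_f}(\tau)$, counting from $0$, and let it be $0$ if there is no such element. Define $h'_f$ in the same way from $\Psi_{u_f}$.

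If $u_{f'}(n)$ is the $i$-th element of $\Phi_{u_f}(u_{f'}|n)$, then $f'$ and $h_f$ agree at $(u_{f'}|n,i)$. Therefore \eqref{predict} shows that, for all $f,f'\in\N^J$, either $f'$ matches $h_f$ or $f$ matches $h'_{f'}$. Let $F$ be as in \ref{bart}(A). Given $f'$, some $f\in F$ does not match $h'_{f'}$, and then $f'$ matches $h_f$. By \ref{bart}(B), $\non(\calM)\leq\rmcard\{h_f:f\in F\}\leq\cov(\calM)$.
\end{proof}

\section{Applications}

We return to the system constructed in Section \ref{sec:construction}.

\begin{Empty}[Hausdorff measures]
\label{hausdorff}
The measure $\calH^s$ is semi-finite on $\calB(\R^m)$ \cite[2.10.48]{GMT}, so $\tilde\calH^s$ agrees with it on all Borel sets. It is invariant under isometries by \ref{basic}(D), and the dual of $\bL_1(\R^m,\calB(\R^m),\calH^s)$ is $\bL_\infty(\tilde\calH^s)$ by \ref{RN}. For $s\leq m$ it has a lifting, and in particular a lower density, like every nonzero complete strictly localizable measure \cite[341K]{FRE}.

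Let $k\leq m$, let $A\subset\R^k$ be Borel, and let $f\colon\R^k\to\R^m$ be Lipschitz and injective on $A$. The area formula \cite[3.2.3]{GMT} says that $\calH^k\hel f(A)=\int_AJ_kf(y)\,\delta_{f(y)}\,d\calL^k(y)$. By \ref{fubini} and \ref{basic}(C),
\[
\int_{f(A)}g\,d\tilde\calH^k=\int_A(g\circ f)\,J_kf\,d\tilde\calL^k
\]
for each $\tilde\calH^k$-measurable $g\geq0$. For a Lipschitz map $f\colon\R^m\to\R^k$ with $k<m$, the coarea formula \cite[3.2.11]{GMT} says that $J_kf\,\calL^m=\int\calH^{m-k}\hel f^{-1}\{y\}\,d\calL^k(y)$. In the same way,
\[
\int_{\R^m}g\,J_kf\,d\tilde\calL^m=\int_{\R^k}\left(\int_{f^{-1}\{y\}}g\,d\tilde\calH^{m-k}\right)d\tilde\calL^k(y)
\]
for each $\tilde\calL^m$-measurable $g\geq0$.
\end{Empty}

\begin{Empty}[A section of the germ space]
Let $1\leq k\leq m-1$, and let $\calE$ be the set of $k$-dimensional $C^1$ submanifolds $\Sigma\subset\R^m$ such that $\calH^k\hel\Sigma$ is locally finite. As in \cite[Section 11]{BDP}, two members of $\calE$ through $x$ have the same germ $[\Sigma]_x$ if their intersection has $k$-dimensional density $1$ at $x$. This is the case at $\calH^k$-almost every point of the intersection \cite[3.2.19]{GMT}. Since $\rmcard\calE=\frc$, Corollary \ref{gluefunctions} applies to the maps $x\mapsto[\Sigma]_x$ and the measures $\calH^k\hel\Sigma$. We obtain the following.

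\textit{One can choose a submanifold $\Sigma_x\in\calE$ through each point $x\in\R^m$ so that, for every $\Sigma\in\calE$, one has $[\Sigma]_x=[\Sigma_x]_x$ at $\tilde\calH^k$-almost every $x\in\Sigma$.}

In particular, the tangent planes of the $\Sigma_x$ at $x$ form a single field of $k$-planes on $\R^m$ that is $\tilde\calH^k$-almost everywhere tangent to every member of $\calE$.
\end{Empty}

\begin{Empty}[The dual of $SBV$]
For $u\in SBV(\R^m)$, write $Du=\nabla u\,\calL^m+j_u\,\calH^{m-1}$. The map $u\mapsto(u,\nabla u,j_u)$ is a linear isometric embedding into $\bL_1(\calL^m)\times\bL_1(\calL^m;\R^m)\times\bL_1(\calH^{m-1};\R^m)$, see \cite[Section 1]{BDP.SBV}. By the Hahn-Banach theorem and \ref{RN}(C), each continuous linear form $\alpha$ on $SBV(\R^m)$ can be written
\[
\alpha(u)=\int_{\R^m}(fu+h\cdot\nabla u)\,d\calL^m+\int_{\R^m}g\cdot j_u\,d\tilde\calH^{m-1},
\]
where $f$ and $h$ are bounded and Borel, and $g\colon\R^m\to\R^m$ is bounded and $\tilde\calH^{m-1}$-measurable. In the formula of \cite{BDP.SBV}, the field $g$ is defined on the germ space instead.
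\end{Empty}

\begin{Empty}[Isomorphism of Hausdorff measures]
\textit{If $0<s<m$ and $0<s'<m'$, then $\tilde\calH^s$ on $\R^m$ and $\tilde\calH^{s'}$ on $\R^{m'}$ are isomorphic.} For the ordinary measurable sets, Elekes \cite{ELE} obtains such isomorphisms under the Continuum Hypothesis.

Prescribing the binary digits of square rank of the first coordinate splits $[0,1)^m$ into $\frc$ disjoint Borel sets of dimension $m$. Each contains a Borel set of finite positive $\calH^s$ measure. We may thus assume $\rmcard I=\frc$ in the proof of \ref{RN}. As $\frc$ has uncountable cofinality, there is $\varepsilon>0$ such that $\frc$ of the $Z_i$ have measure greater than $\varepsilon$. Hence $I$ can be split into countable sets $I_\alpha$, $\alpha<\frc$, such that each $Y_\alpha\defeq\bigcup_{i\in I_\alpha}Z_i$ has infinite measure. Do the same in $\R^{m'}$.

The measures on $Y_\alpha$ and $Y'_\alpha$ are diffuse, $\sigma$-finite, and infinite, so there is a measure preserving Borel isomorphism between these sets. By \ref{basic}, it restricts to an isomorphism of the extended measures between conegligible subsets of $\bigcup_{i\in I_\alpha}G_i$ and $\bigcup_{i\in I'_\alpha}G'_i$. We arrange that these subsets avoid a fixed null set of cardinal $\frc$ in each space. What remains of each space is then negligible and has cardinal $\frc$, and any bijection between the two remainders completes the map. It is an isomorphism by \ref{RN}(A) and \eqref{sum}.
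\end{Empty}

\begin{Empty}[Limits in probability]
\label{limits}
\textit{There is a universally $\calJ$-measurable function $\ell\colon\R^\N\to\R$ with the following property. If $\mu\in\bM(Y)$ and the Borel functions $u_n\colon Y\to\R$ converge in $\mu$ measure to $u$, then $\ell(\la u_n\ra_n)=u$ $\tilde\mu$-almost everywhere.} By \ref{elem}(C), the function $\ell(\la u_n\ra_n)$ is universally $\calJ$-measurable, and it does not depend on $\mu$.

For the ordinary null sets, functions that identify limits in probability were constructed under the Continuum Hypothesis in \cite{STE,MEY}. Mokobodzki's medial limits are used in this way to define pathwise stochastic integrals \cite{NUTZ}, and Larson \cite{LAR} showed that they consistently do not exist. Unlike a medial limit, our $\ell$ is not claimed to be linear.

Let $\bQ$ be the set of $\nu\in\bM(\R^\N)$ for which the coordinates $\pi_n$ converge in measure. For $\nu\in\bQ$, choose a subsequence that converges $\nu$-almost everywhere. Let $E_\nu$ be its set of convergence and $f_\nu\colon E_\nu\to\R$ its limit. If also $\nu'\in\bQ$, the subsequence chosen for $\nu'$ converges to $f_\nu$ in $\nu$ measure, so $f_\nu=f_{\nu'}$ $\nu$-almost everywhere on $E_\nu\cap E_{\nu'}$. Corollary \ref{gluefunctions} provides a gluing $f$ of the $f_\nu$.

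We check the hypothesis of \ref{universal}. Let $\mu$ be singular to all members of $\bQ$, and let $\mu(B)>0$. Then $\mu\hel B\notin\bQ$. Hence there are $\varepsilon>0$ and $p_k,q_k\geq k$ such that the functions $d_k\defeq\min\{1,|\pi_{p_k}-\pi_{q_k}|\}$ satisfy $\int_Bd_k\,d\mu\geq\varepsilon$. By weak compactness in $\bL_2(\mu)$ and Mazur's lemma, there are convex combinations $h_k$ of the $d_j$, $j\geq k$, that converge $\mu$-almost everywhere. The Borel set $A\defeq\{\liminf_kh_k>0\}$ satisfies $\mu(A\cap B)>0$. For $\nu\in\bQ$ we have $\int h_k\,d\nu\to0$, so $\nu(A)=0$ by Fatou's lemma. By exhaustion, countably many such sets $A$ carry $\mu$.

Let $\ell$ be the function that \ref{universal} associates with $f$. The stated property follows from \ref{elem}(C), applied to the map $\la u_n\ra_n\colon Y\to\R^\N$.
\end{Empty}

\begin{Empty}[Pointwise implementation of near-actions]
Let $\mu$ be a diffuse Borel probability measure on $X$, and let $\Gamma$ be the group of its measure preserving Borel automorphisms, modulo equality almost everywhere. Choose a representative $T_g$ of each $g\in\Gamma$, with $T_1$ the identity. \textit{There is an action of $\Gamma$ on $X$ in which each $g$ acts as $T_g$ does $\tilde\mu$-almost everywhere.} T\"ornquist \cite{TOR} obtains an action by Borel maps under the Continuum Hypothesis.

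Fix a null Borel set $Z$ of cardinal $\frc$, and let $E^0_g\defeq X\setminus Z$ for $g\in\Gamma$. Suppose that conegligible sets $E^n_g$ have been defined. By \ref{elem}(C), the sets
\[
N^n_{g,h}\defeq X\cap\left\{x:T_gx\notin E^n_{hg^{-1}}\text{ or }T_{hg^{-1}}T_gx\neq T_hx\right\}
\]
belong to $\calJ_\mu$. Since $\rmcard\Gamma\leq\frc$, Theorem \ref{glue} provides conegligible sets $E^{n+1}_g\subset E^n_g$ such that $E^{n+1}_g\cap E^{n+1}_h\cap N^n_{g,h}=\emptyset$. The conegligible sets $E_g\defeq\bigcap_nE^n_g$ then satisfy
\begin{equation}
\label{groupoid}
x\in E_g\cap E_h\quad\Longrightarrow\quad T_gx\in E_{hg^{-1}}\ \text{ and }\ T_{hg^{-1}}T_gx=T_hx.
\end{equation}
On $\Gamma\times E_1$, let $(a,x)\sim(b,y)$ if $x\in E_{b^{-1}a}$ and $T_{b^{-1}a}x=y$. This relation is reflexive. By \eqref{groupoid}, $(a,x)\sim(b,y)$ and $(a,x)\sim(c,z)$ imply $(b,y)\sim(c,z)$, so it is an equivalence relation.

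The group $\Gamma$ acts on the quotient by left multiplication in the first variable. The map $x\mapsto[1,x]$ embeds $E_1$ in the quotient, and $g[1,x]=[1,T_gx]$ for $x\in E_1\cap E_g$. After adding $\frc$ fixed points to the quotient, the complement of this copy of $E_1$ has cardinal $\frc$, as does $X\setminus E_1$. Identifying these two complements transports the action to $X$.
\end{Empty}

\end{document}
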